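\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{times}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\del}{\backslash}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcC}{\mathcal{C}}
\newcommand{\mcD}{\mathcal{D}}

\title[Transversal Extensions]{The Order Structure and the Number of
  Transversal Extensions of a Transversal Matroid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Let $M$ be a transversal matroid of rank $r$, and let $T_\mcA$ be the
  lattice of single-element extensions of $M$ that are obtained by
  extending a presentation $\mcA$. For each rank that $\mcA$ can have in
  the order on presentations, we find the largest and the smallest
  possible values of $|T_\mcA|$. Bonin found the largest value for the
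  ranks below $r$. We also give the sharp bound on $|T_\mcA\cap T_\mcB|$
  in terms of the number of sets in which $\mcA$ and $\mcB$ differ. We
  show that the set $T(M)$ of all rank-preserving transversal
  single-element extensions of $M$ need not be a lattice under the weak
  order, which answers a question of Bonin and de Mier, and we
  characterize the matroids for which it is a lattice. For this we embed
  $T(M)$ in a lattice of subspaces. The embedding also shows that each
  chain in $T(M)$ lies in some $T_\mcA$, so $T(M)$ is graded.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Adjoining a new element to some of the sets in a presentation $\mcA$ of a
transversal matroid $M$ gives a transversal extension of $M$. Bonin and
de Mier \cite{extpres} began the study of the set $T_\mcA$ of extensions
that arise in this way, and Bonin \cite{bonin} proved that, under the weak
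order, $T_\mcA$ is a distributive lattice. It may help to think of $\mcA$
as a way to place $M$ on a simplex, with each element lying freely in a
face. The members of $T_\mcA$ come from putting one more point freely in a
face. Different presentations give different simplices, and two questions
arise. How many extensions does one simplex provide? How do the lattices
for the different simplices fit together? We answer both.

Let $M$ have rank $r$. Its presentations form a ranked ordered set, and the
rank $m$ of a presentation lies between $0$ and $r(r-1)$. If $m=0$, then
$|T_\mcA|=2^r$ \cite{extpres}. Bonin \cite[Theorem 4.1]{bonin} proved the
sharp bound $|T_\mcA|\leq 2^{r-1}+2^{r-1-m}$ for $1\leq m<r$, and the bound
$|T_\mcA|\leq 2^{r-1}$ for all $m\geq r$. In Section \ref{sec:bounds} we
settle the whole range: if $m=k(r-1)+t$ with $1\leq t\leq r-1$, then the
largest possible value of $|T_\mcA|$ is
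$$2^{r-k-1}+\lfloor 2^{r-k-1-t}\rfloor+\min\{k,1\}.$$
We also find the smallest possible value. Both results follow from a
description of all ranks that are compatible with a given lattice. The same
tools refine the bound $|T_\mcA\cap T_\mcB|\leq\frac34\cdot 2^r$ of
\cite[Theorem 4.5]{bonin} to a sharp bound for each number of sets in which
$\mcA$ and $\mcB$ differ.

The union of the lattices $T_\mcA$ is the set $T(M)$ of all rank-preserving
transversal single-element extensions of $M$. Crapo \cite{crapo} showed
that the single-element extensions of any matroid form a lattice, and
Bonin and de Mier \cite[Problem 4.1]{extpres} asked whether $T(M)$ is
always a lattice. The question is raised again in \cite{bonin}, where
$T_\mcA\cap T_\mcB$ is shown to be a sublattice of $T_\mcA$ and $T_\mcB$.
Fink and Olarte \cite{foext} treat a counterpart for valuated matroids and
leave it open. In Section \ref{sec:all} we show that the answer is no, with
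an example of rank four on seven elements. We then prove that $T(M)$ is
always graded, and we give a necessary and sufficient condition, in terms
of principal extensions, for it to be a lattice. The condition holds if the
maximal presentation of $M$ has no diamond, that is, no two incomparable
sets that both contain a third and are both contained in a fourth. For
fundamental transversal matroids without coloops, it holds only then.

Section \ref{sec:background} collects the known results that we use. Our
matroid terminology follows Oxley \cite{oxley}.

\section{Background}\label{sec:background}

Throughout, $M$ is a transversal matroid of rank $r\geq 1$ on $E$, and
$[r]=\{1,2,\ldots,r\}$. All presentations $\mcA=(A_i:i\in[r])$ have exactly
$r$ sets; every transversal matroid of rank $r$ has such a presentation. A
\emph{matching} of $X\subseteq E$ is an injection $\phi:X\to[r]$ with
$e\in A_{\phi(e)}$ for all $e\in X$. The sets that have matchings are the
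independent sets of $M=M[\mcA]$. The \emph{support} of $X$ is
$s_\mcA(X)=\{i:X\cap A_i\ne\emptyset\}$. A set is \emph{cyclic} if it is a
union of circuits.

By an \emph{extension} of $M$ we mean a matroid $N$ of rank $r$ on
$E\cup\{x\}$ with $N\del x=M$. For $I\subseteq[r]$, we get $\mcA^I$ from
$\mcA$ by adjoining $x$ to each $A_i$ with $i\in I$. Set
$T_\mcA=\{M[\mcA^I]:I\subseteq[r]\}$. The set $T(M)$ of transversal
extensions is the union of the sets $T_\mcA$. The \emph{principal
extension} $M+_Yx$ is the extension in which, for $X\subseteq E$, the
element $x$ is in the closure of $X$ exactly when $Y\subseteq\cl_M(X)$.

We order extensions by the weak order: $N\leq_w N'$ if all independent sets
of $N$ are independent in $N'$. The bases of $N$ that contain $x$ are the
sets $B\cup\{x\}$ where $B$ is a basis of a hyperplane $H$ of $M$ with
$x\notin\cl_N(H)$. Therefore $N\leq_w N'$ if and only if
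\begin{equation}\label{eq:weak}
  x\in\cl_{N'}(H)\ \text{ implies }\ x\in\cl_N(H),\quad
  \text{for all hyperplanes $H$ of $M$.}
\end{equation}

The following facts are recorded in \cite[Section 2]{bonin}. Part (2) is
due to Bondy and Welsh \cite{bw}.

\begin{lemma}\label{lem:basic}
  Let $\mcA$ be a presentation of $M$.
  \begin{enumerate}
  \item If $X$ is cyclic, then $|s_\mcA(X)|=r(X)$. If $C$ is a circuit and
    $e\in C$, then $s_\mcA(C-\{e\})=s_\mcA(C)$.
  \item For $e\notin A_i$, adjoining $e$ to $A_i$ gives a presentation of
    $M$ if and only if $e$ is a coloop of $M\del A_i$.
  \item If $|s_\mcA(Y)|=r(Y)$, then $M[\mcA^{s_\mcA(Y)}]=M+_Yx$.
  \end{enumerate}
\end{lemma}

For presentations $\mcA$ and $\mcB$ of $M$, write $\mcA\preceq\mcB$ if
$A_i\subseteq B_i$ for all $i$. Each set $E-A_i$ is a flat. The maximal
presentation is unique up to reindexing \cite{mason}, and the complements
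of its sets are cyclic flats. A presentation is minimal if and only if all
of its sets are cocircuits \cite{bw,mlv}. Set
$$d_i(\mcA)=r-1-r(M\del A_i).$$
By work of Brualdi and Dinolt \cite{brudin} (see
\cite[Corollary 2.9]{bonin}), the order on presentations is ranked, and the
\emph{rank} of $\mcA$ is $\sum_i d_i(\mcA)$.

The next theorem combines Theorems 3.1, 3.2, 3.4, and 3.6 of \cite{bonin}.
For $I\subseteq[r]$, let
$$\sigma_\mcA(I)=I\cup\{h\in[r]-I: x\text{ is a coloop of }
M[\mcA^I]\del A_h\}.$$

\begin{thm}\label{thm:bonin}
  The map $\sigma_\mcA$ is a closure operator, and its closed sets form a
  sublattice $L_\mcA$ of $2^{[r]}$ that contains $\emptyset$ and $[r]$. The
  map $I\mapsto M[\mcA^I]$ is an order isomorphism of $L_\mcA$ onto
  $T_\mcA$. If $\mcC\preceq\mcA$, then $L_\mcA\subseteq L_\mcC$ and
  $M[\mcA^I]=M[\mcC^I]$ for all $I\in L_\mcA$. If $\mcC$ is minimal, then
  $L_\mcC=2^{[r]}$.
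\end{thm}

In particular, each member of $T(M)$ lies in $T_\mcC$ for some minimal
presentation $\mcC$, as was first shown in \cite{extpres}.

We also need a theorem of Wood \cite[Theorem 2]{wood}. Define $\varphi$ on
the non-negative integers by
$$\varphi\Bigl(\binom a2+b\Bigr)=2^a+2^b-a-2
\qquad(a\geq 1,\ 0\leq b<a).$$
This function is integer-valued and strictly increasing.

\begin{lemma}\label{lem:wood}
  A simple graph with $p$ vertices and $\varepsilon$ edges has at most
  $p+1+\varphi(\varepsilon)$ cliques, counting the empty clique.
\end{lemma}

\section{The ordered set of all transversal extensions}\label{sec:all}

\subsection{Two extensions with no join}

We begin with the counterexample, which needs only Lemma \ref{lem:basic}.

\begin{thm}\label{thm:counter}
  For each $r\geq 4$, there is a transversal matroid $M$ of rank $r$ on
  $r+3$ elements for which $T(M)$ is not a lattice.
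\end{thm}

\begin{proof}
  First take $r=4$. Let $M$ be the matroid on $E=\{a,a',b,b',c,c',g\}$ with
  the presentation
  $$A_1=E,\qquad A_2=\{a,a',b,b'\},\qquad A_3=\{a,a',c,c'\},\qquad
  A_4=\{a,a'\}.$$
  Thus, $X_1=\{g,b,b'\}$ and $X_2=\{g,c,c'\}$ are $3$-point lines that span
  a plane, and $a$ and $a'$ are placed freely off that plane. We claim that
  the extensions
  $$N_1=M+_{\{a\}}x,\quad N_2=M+_{\{a'\}}x,\quad
  N_3=M+_{\{a,a',b\}}x,\quad N_4=M+_{\{a,a',b'\}}x$$
  are transversal. By symmetry, it suffices to treat $N_1$ and $N_3$.

  A matching of a basis sends $a$ or $a'$ to $4$, and these two elements
  are in all four sets, so any basis that contains $a$ has a matching that
  sends $a$ to $4$. Hence removing $a$ from $A_1$, $A_2$, and $A_3$ leaves
  a presentation of $M$. In it, $a$ has support $\{4\}$, so $N_1$ is
  transversal by Lemma \ref{lem:basic}(3). Next, replace $A_1$ in $\mcA$ by
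  $E-\{a,a',b\}$. In the resulting set system, $\{a,a',b\}$ is independent
  and has support $\{2,3,4\}$. By Lemma \ref{lem:basic}(2), its elements
  can be returned to the first set, one at a time, without changing the
  matroid. So this set system presents $M$, and $N_3$ is transversal by
  Lemma \ref{lem:basic}(3).

  Both $N_3$ and $N_4$ are upper bounds of $N_1$ and $N_2$. If $T(M)$ were
  a lattice, then some transversal extension $N$ would satisfy
  $N_1,N_2\leq_w N\leq_w N_3,N_4$. In $N$, the sets $\{a,a',b,x\}$ and
  $\{a,a',b',x\}$ have rank three and their union has rank four, so
  $X_3=\{a,a',x\}$ is dependent by submodularity. Also, $\{a,x\}$ is
  independent in $N_2$ and $\{a',x\}$ is independent in $N_1$, so $X_3$ is
  a circuit of $N$. In a presentation of $N$, each of $X_1$, $X_2$, and
  $X_3$ has a support of size two. Since $X_1\cup X_3$ and $X_2\cup X_3$
  span $N$, the supports of $X_1$ and $X_2$ both equal the complement of
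  the support of $X_3$. This is impossible since $r(X_1\cup X_2)=3$.

  For $r>4$, add $r-4$ coloops to $M$ and to each $N_i$. A transversal
  matroid between the new pairs would restrict to one between the old
  pairs.
\end{proof}

The bases of $M+_{\{a,a'\}}x$ are those of $N_1$ together with those of
$N_2$, so this matroid is the join of $N_1$ and $N_2$ in Crapo's lattice.
The proof shows that it is not transversal. This also settles the question
in \cite{foext} of whether the transversal extensions of a transversal
valuated matroid form a tropical semimodule. Give the presentation above
any real weights, and form two extensions by copying the column of $a$ and
the column of $a'$. Their pointwise minimum has underlying matroid
$M+_{\{a,a'\}}x$, so it is not transversal.

\subsection{An embedding in a lattice of subspaces}

For the rest of Section \ref{sec:all}, fix a maximal presentation $\mcA$ of
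an arbitrary transversal matroid $M$, and set $Z_i=E-A_i$. Let $\mcD$ be
the set of distinct cyclic flats among $Z_1,\ldots,Z_r$, ordered by
inclusion. A \emph{frame} is a sequence $(H_i:i\in[r])$ of hyperplanes,
with $Z_i\subseteq H_i$, for which $(E-H_i:i\in[r])$ is a presentation of
$M$. Up to reindexing, every minimal presentation comes from a frame.

Let $P$ be the matrix, with rows indexed by $[r]$ and columns by $E$, whose
$(i,e)$ entry is an indeterminate $y_{ie}$ if $e\in A_i$, and is $0$
otherwise. We call it the \emph{generic matrix} of $\mcA$. It represents
$M$ over the field of rational functions in the $y_{ie}$ over $\mathbb Q$.
Let $V$ be its row space. For $X\subseteq E$, let $W(X)$ be the space of
vectors in $V$ that vanish on $X$. Thus,
$$\dim W(X)=r-r(X)\qquad\text{and}\qquad W(X)\cap W(Y)=W(X\cup Y).$$
For a hyperplane $H$, let $v_H$ span $W(H)$; we call it the \emph{vector
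of} $H$. Its zero set is exactly $H$, and $W(X)$ is spanned by the vectors
of the hyperplanes that contain $X$.

The next lemma says that $V$ is generic for all minimal presentations at
once. It is a form of Marcott's theorem \cite{marcott} that the locus in
the Grassmannian given by a presentation depends only on the matroid. We
prove the version that we need.

\begin{lemma}\label{lem:generic}
  For $i\in[r]$, let $H_i$ be a hyperplane that contains $Z_i$. Let
  $\mcC=(E-H_i:i\in[r])$, and let $Q$ be the matrix with rows $v_{H_i}$.
  Then $(H_i)$ is a frame if and only if the rows of $Q$ form a basis of
  $V$. In that case, a square submatrix $Q[R,S]$ is nonsingular if and only
  if $\mcC$ has a matching of $S$ onto $R$.
\end{lemma}

\begin{proof}
  If $Q[R,S]$ is nonsingular, then a nonzero term of its determinant gives
  a matching of $S$ onto $R$. So if the rows of $Q$ form a basis of $V$,
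  then each basis of $M$ is a transversal of $\mcC$. Each transversal of
  $\mcC$ is a transversal of $\mcA$, so then $M[\mcC]=M$.

  Now let $(H_i)$ be a frame, and let $B_i$ be a basis of $H_i$. We may
  scale $v_{H_i}$ so that its entry at $e$ is the determinant of the
  columns of $P$ indexed by $B_i$, followed by column $e$. The entries of
  $Q$ are then polynomials. Set $y_{ie}=0$ whenever $e\in H_i$. This turns
  $P$ into the generic matrix $P'$ of $\mcC$, which also represents $M$. So
  it turns $v_{H_i}$ into a nonzero vector in the row space of $P'$ that
  vanishes on $H_i$, that is, into a nonzero multiple of row $i$ of $P'$.
  If $\mcC$ has a matching of $S$ onto $R$, then $\det Q[R,S]$ is nonzero
  after this substitution, and hence before it. In particular, $Q$ has rank
  $r$.
\end{proof}

Call a subspace of $V$ \emph{admissible} if it is spanned by the vectors of
some of the hyperplanes in one frame. For $N\in T(M)$, set
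$$U(N)=\langle v_H: x\in\cl_N(H)\rangle.$$

\begin{thm}\label{thm:embed}
  The map $N\mapsto U(N)$ is an order-reversing isomorphism of $T(M)$ onto
  the set of admissible subspaces, ordered by inclusion. For a hyperplane
  $H$, we have $x\in\cl_N(H)$ if and only if $v_H\in U(N)$. For any
  presentation $\mcB$, the image of $T_\mcB$ is closed under sums and
  intersections, and $\dim U(M[\mcB^I])=r-|I|$ for $I\in L_\mcB$.
\end{thm}

\begin{proof}
  Let $\mcC$ and $Q$ come from a frame $(H_i)$, and let $N=M[\mcC^I]$. Let
  $B$ be a basis of a hyperplane $H$. By cofactor expansion, $v_H$ is a
  nonzero multiple of
  $$\sum_{i=1}^r(-1)^i\det Q\bigl[[r]-\{i\},B\bigr]\,v_{H_i}.$$
  Now $B\cup\{x\}$ is dependent in $N$ exactly when there is no $i\in I$
  for which $\mcC$ has a matching of $B$ onto $[r]-\{i\}$. By Lemma
  \ref{lem:generic}, this says that $v_H\in\langle v_{H_j}:j\notin
  I\rangle$. It follows that
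  \begin{equation}\label{eq:U}
    U(M[\mcC^I])=\langle v_{H_j}:j\notin I\rangle,
  \end{equation}
  and that $x\in\cl_N(H)$ if and only if $v_H\in U(N)$. Each member of
  $T(M)$ is $M[\mcC^I]$ for some frame and some $I$, so the first assertion
  follows from (\ref{eq:weak}). For the last, reindex $\mcB$ so that
  $\mcB\preceq\mcA$, choose a minimal presentation $\mcC\preceq\mcB$, and
  apply (\ref{eq:U}) and Theorem \ref{thm:bonin}.
\end{proof}

Meets and joins in every $T_\mcB$ are therefore computed in one lattice of
subspaces. This gives another proof of the result
\cite[Theorem 3.14]{bonin} that $T_\mcB\cap T_{\mcB'}$ is a sublattice of
$T_\mcB$ and of $T_{\mcB'}$.

\subsection{Frames and chains}

Let $Z\in\mcD$. Since $Z$ is cyclic, Lemma \ref{lem:basic}(1) shows that
exactly $r-r(Z)$ indices $j$ have $Z\subseteq Z_j$. The rows of $P$ with
these indices therefore form a basis of $W(Z)$. Likewise, for any frame
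$(H_i)$,
\begin{equation}\label{eq:WZ}
  \{v_{H_j}:Z\subseteq Z_j\}\ \text{ is a basis of } W(Z).
\end{equation}
Let $W^+(Z)$ be the sum of the spaces $W(Y)$ with $Y\in\mcD$ and
$Z\subsetneq Y$. Let $\pi_Z$ be the quotient map from $W(Z)$ onto
$W(Z)/W^+(Z)$. A hyperplane $H$ is a \emph{facet of type} $Z$ if
$Z\subseteq H$ and $\pi_Z(v_H)\ne 0$. A set of facets is \emph{free} if,
for each $Z\in\mcD$, the vectors of its members of type $Z$ have linearly
independent images under $\pi_Z$.

Part (1) below is a linear version of the fact that the sets of a
presentation can be chosen separately for each member of $\mcD$; compare
\cite{brudin} and \cite[Theorem 6.6]{fopres}.

\begin{lemma}\label{lem:frames}
  The following statements hold.
  \begin{enumerate}
  \item Hyperplanes $H_i\supseteq Z_i$, for $i\in[r]$, form a frame if and
    only if, for each $Z\in\mcD$, the vectors $\pi_Z(v_{H_i})$ with $Z_i=Z$
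    form a basis of $W(Z)/W^+(Z)$.
  \item If $H$ is a facet of type $Z$, then $Z$ is the union of the
    circuits in $H$. In particular, a facet has only one type.
  \item A subspace is admissible if and only if it is spanned by the
    vectors of a free set of facets.
  \item If $U$ is admissible and $Z\in\mcD$, then $U\cap W^+(Z)$ is spanned
    by vectors of facets whose types properly contain $Z$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Each $v_{H_i}$ is a combination of the rows $j$ of $P$ with
  $Z_i\subseteq Z_j$. So the matrix that expresses these vectors in terms
  of the rows of $P$ is block triangular, with one diagonal block for each
  $Z\in\mcD$. That block lists the coordinates of the vectors
  $\pi_Z(v_{H_i})$ with $Z_i=Z$. Part (1) now follows from Lemma
  \ref{lem:generic}.

  The images of the vectors of the facets of type $Z$ span $W(Z)/W^+(Z)$,
  so any independent set of such images extends to a basis of such images.
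  Thus, a facet $H$ of type $Z$ is a term $H_i$ of some frame, with
  $Z_i=Z$. Let $\mcC$ be the presentation given by that frame. For a
  circuit $C\subseteq H$, the sets $s_\mcC(C)\subseteq s_\mcA(C)$ have the
  same size, so they are equal. Since $i\notin s_\mcC(C)$, we get
  $C\subseteq Z$. As $Z$ is cyclic, this proves part (2). Extending to
  bases in the same way shows that each free set of facets lies in a frame,
  which gives part (3).

  Finally, if $U=\langle v_{H_j}:j\in J\rangle$ for a frame $(H_i)$, then
  (\ref{eq:WZ}) shows that $U\cap W^+(Z)$ is spanned by the $v_{H_j}$ with
  $j\in J$ and $Z\subsetneq Z_j$. This proves part (4).
\end{proof}

The next theorem extends, from single extensions to chains, the result of
\cite{extpres} that minimal presentations give all transversal extensions.

\begin{thm}\label{thm:chains}
  Each chain in $T(M)$ is contained in $T_\mcC$ for some minimal
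  presentation $\mcC$ of $M$. Thus, all maximal chains in $T(M)$ have
  length $r$.
\end{thm}

\begin{proof}
  Let $U_1\supset U_2\supset\cdots\supset U_s$ be admissible subspaces.
  Assume that each of $U_1,\ldots,U_q$, where $q<s$, is spanned by vectors
  from the frame $(H_i)$, and that $U_q=\langle v_{H_j}:j\in J\rangle$. Let
  $S$ be a free set of facets whose vectors span $U_{q+1}$.

  Fix $Z\in\mcD$. By (\ref{eq:WZ}), the vectors $\pi_Z(v_{H_j})$ with
  $j\in J$ and $Z_j=Z$ form a basis of $\pi_Z(U_q\cap W(Z))$. The members
  of $S$ of type $Z$ give independent vectors in this space, so we can
  exchange them for some of these $H_j$ and keep a basis. Do this for each
  $Z$. By Lemma \ref{lem:frames}(1), the result is a frame. Its vectors
  with indices in $J$ are independent and lie in $U_q$, so they span $U_q$.
  Its other vectors are unchanged. Hence each of $U_1,\ldots,U_{q+1}$ is
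  spanned by vectors from the new frame. Induction and (\ref{eq:U}) give
  the first assertion. The second follows since $T_\mcC$ is a Boolean
  lattice of rank $r$.
\end{proof}

\subsection{When $T(M)$ is a lattice}

Call a flat $F$ of $M$ a \emph{face} if $M+_Fx$ is transversal. By Theorem
\ref{thm:embed}, this holds if and only if $W(F)$ is admissible. In
particular, the hyperplanes that are faces are the facets.

For a hyperplane $H$, let $z(H)$ be the union of the circuits in $H$. The
elements of $H-z(H)$ are coloops of $M|H$, so all sets between $z(H)$ and
$H$ are flats, and any two of them form a modular pair. Comparing
dimensions gives
\begin{equation}\label{eq:modular}
  W(F)+W(G)=W(F\cap G)\qquad\text{if } z(H)\subseteq F,G\subseteq H.
\end{equation}

\begin{thm}\label{thm:criterion}
  The ordered set $T(M)$ is a lattice if and only if, for each hyperplane
  $H$ that is a face, the set of faces $F$ with
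  $z(H)\subseteq F\subseteq H$ is closed under union.
\end{thm}

The proof uses the following lemma.

\begin{lemma}\label{lem:blocks}
  Let $U$ be admissible and let $Z\in\mcD$. There are faces
  $F_1,\ldots,F_s$ that contain $Z$ such that
  \begin{enumerate}
  \item $W(F_a)\subseteq U$ for each $a$,
  \item the sum of the spaces $\pi_Z(W(F_a))$ is direct, and
  \item each hyperplane $H$ with $Z\subseteq H$ and $v_H\in U$ contains
    some $F_a$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Write $U=\langle v_{H_j}:j\in J\rangle$ for a frame $(H_i)$ with
  presentation $\mcC$. Call a flat $F\supseteq Z$ \emph{tight} if
  $W(F)=\langle v_{H_j}:j\in J_F\rangle$ for some $J_F\subseteq J$. Let
  $F_1,\ldots,F_s$ be the minimal tight flats. They are faces and satisfy
  (1).

  Let $H$ be as in (3), and set $I=[r]-J$. By Theorem \ref{thm:embed},
  there is a set $C\subseteq H$ for which $C\cup\{x\}$ is a circuit of
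  $M[\mcC^I]$. Lemma \ref{lem:basic}(1) gives $I\subseteq s_\mcC(C)$ and
  $|s_\mcC(C)|=r(C)$. So the vectors $v_{H_j}$ with $j\notin s_\mcC(C)$
  form a basis of $W(C)$, and their indices are in $J$. Together with
  (\ref{eq:WZ}), this shows that $\cl(C\cup Z)$ is tight. It is contained
  in $H$, so (3) holds.

  The space $\pi_Z(W(F_a))$ is spanned by the $\pi_Z(v_{H_j})$ with
  $j\in J_{F_a}$ and $Z_j=Z$. So (2) holds unless some $j$ with $Z_j=Z$
  lies in both $J_{F_a}$ and $J_{F_b}$, where $a\ne b$. In that case, $F_a$
  and $F_b$ lie between $Z=z(H_j)$ and $H_j$. Then $F_a\cap F_b$ is tight
  by (\ref{eq:modular}), contrary to minimality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
  Assume that $T(M)$ is a lattice. Let $H$ be a facet of type $Z$, let $F$
  and $G$ be faces between $Z$ and $H$, and set $K=F\cup G$. We may assume
  that $K\ne H$. There is a greatest admissible subspace $U$ of
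  $W(F)\cap W(G)=W(K)$, and it contains the vector of each facet that
  contains $K$.

  Fix $e\in H-K$. We claim that some facet other than $H$ contains
  $H-\{e\}$. If $e$ is a coloop of $M$, then $E-\{e\}$ is such a facet,
  since $\{e\}$ is a set in some minimal presentation. Otherwise
  $E-\{e\}$ is not a hyperplane. Each element of $E-H$ is in a hyperplane
  that contains $H-\{e\}$ and not $e$, so at least two hyperplanes other
  than $H$ contain $H-\{e\}$. Their vectors span the two-dimensional space
  $W(H-\{e\})$, which contains $v_H$. Hence $\pi_Z$ is nonzero on one of
  them, and the claim holds. It follows that $W(H-\{e\})\subseteq U$. By
  (\ref{eq:modular}), the sum of these spaces over all $e\in H-K$ is
  $W(K)$. Thus, $U=W(K)$, and $K$ is a face.

  Now assume the condition in the theorem. Let $U$ and $U'$ be admissible,
  and let $X$ be the span of the vectors of facets that lie in $U\cap U'$.
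  Each admissible subspace of $U\cap U'$ lies in $X$. It suffices to show
  that $X$ is admissible, since a finite ordered set with a greatest
  element and all meets is a lattice.

  Fix $Z\in\mcD$. Let the faces $F_a$, for $U$, and $G_b$, for $U'$, be
  given by Lemma \ref{lem:blocks}. Call the pair $(a,b)$ \emph{active} if
  $K_{ab}=F_a\cup G_b$ lies in a facet of type $Z$. In that case, $K_{ab}$
  is a face by our assumption, and $W(K_{ab})\subseteq U\cap U'$. Since
  $$\pi_Z(W(K_{ab}))\subseteq\pi_Z(W(F_a))\cap\pi_Z(W(G_b)),$$
  two uses of Lemma \ref{lem:blocks}(2) show that the sum of the spaces
  $\pi_Z(W(K_{ab}))$ is direct. For each active pair, choose facets of type
  $Z$ that contain $K_{ab}$ and whose vectors map to a basis of
  $\pi_Z(W(K_{ab}))$. The facets chosen, over all $Z$ and all active pairs,
  form a free set. So their vectors span an admissible subspace $X_0$ of
  $X$.

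  Let $H$ be a facet of type $Z$ with $v_H\in U\cap U'$. We show that
  $v_H\in X_0$ by downward induction on $Z$ in $\mcD$. By Lemma
  \ref{lem:blocks}(3), $H$ contains some $K_{ab}$, and $(a,b)$ is then
  active. So $v_H$ differs from a combination of the vectors chosen for
  this pair by a vector in $W(K_{ab})\cap W^+(Z)$. Since $W(K_{ab})$ is
  admissible, Lemma \ref{lem:frames}(4) shows that this intersection is
  spanned by vectors of facets whose types properly contain $Z$. Those
  vectors lie in $U\cap U'$, and so, by induction, in $X_0$. Hence
  $v_H\in X_0$, and $X=X_0$.
\end{proof}

A \emph{diamond} in $\mcD$ consists of two incomparable members together
with a common lower bound and a common upper bound in $\mcD$. Recall that
$M$ is \emph{fundamental} if it has a presentation in which each set has an
element that is in no other set. The matroid of rank four in the proof of
Theorem \ref{thm:counter} is fundamental, and for it $\mcD$ is a diamond.

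\begin{thm}\label{thm:diamond}
  If $\mcD$ has no diamond, then $T(M)$ is a lattice. The converse holds if
  $M$ is fundamental and has no coloops.
\end{thm}

\begin{proof}
  Assume that $\mcD$ has no diamond. Let $F$ and $G$ be faces between a
  facet $H$ and its type $Z$, and set $X=W(F)\cap W(G)=W(F\cup G)$. By
  Theorem \ref{thm:criterion}, it suffices to show that $X$ is admissible.

  Let $Y\in\mcD$ have covers $Y_1,\ldots,Y_s$ in $\mcD$. No member of
  $\mcD$ contains two of them, so $W^+(Y)=\bigoplus_aW(Y_a)$ by
  (\ref{eq:WZ}). By Lemma \ref{lem:frames}(4), the equality
  \begin{equation}\label{eq:split}
    U\cap W^+(Y)=\bigoplus_a\bigl(U\cap W(Y_a)\bigr)
  \end{equation}
  holds for $U=W(F)$ and for $U=W(G)$. Since the sum is direct, it also
  holds for $U=X$. Now $X\cap W(Y)=W(F\cup G\cup Y)$ is spanned by vectors
  of hyperplanes. So we can choose facets of type $Y$ whose vectors lie in
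  $X$ and map to a basis of $\pi_Y(X\cap W(Y))$. The facets chosen, over
  all $Y$, form a free set. By (\ref{eq:split}) and downward induction on
  $Y$, the span of their vectors contains each $X\cap W(Y)$. Taking $Y=Z$
  shows that this span is $X$, as required.

  Now let $M$ be fundamental, with no coloops. It has a basis
  $B=\{b_1,\ldots,b_r\}$ for which the hyperplanes $H_i=\cl(B-\{b_i\})$
  form a frame. Write $v_i$ for $v_{H_i}$. Assume that $\mcD$ has a
  diamond. After reindexing, $Z_1\subsetneq Z_2,Z_3\subsetneq Z_4$, where
  $Z_2$ and $Z_3$ are incomparable. We may take $Z_1$ to be maximal among
  the members of $\mcD$ that lie in $Z_2\cap Z_3$.

  Since $b_4$ is not a coloop, there is an element $a\notin H_4\cup B$. For
  $i\leq 3$, if $a$ were in $H_i$, then it would be in a circuit in $H_i$,
  and so in $Z_i\subseteq Z_4\subseteq H_4$. Hence we can scale so that
  $v_i(a)=1$ for $i\leq 4$. For distinct $i,j\leq 4$, the vector $v_i-v_j$
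  vanishes on $(B-\{b_i,b_j\})\cup\{a\}$, which has rank $r-1$. So it is
  the vector of a hyperplane, and if $Z_i\subsetneq Z_j$, then this
  hyperplane is a facet of type $Z_i$. By Lemma \ref{lem:frames}(3), the
  subspaces
  $$\langle v_1-v_2\rangle,\quad\langle v_1-v_3\rangle,\quad
  \langle v_1,v_2,v_3\rangle,\quad
  \langle v_1-v_4,\,v_2-v_4,\,v_3-v_4\rangle$$
  are admissible. The sum $X$ of the first two is the intersection of the
  last two, so if $T(M)$ were a lattice, then $X$ would be admissible. Now
  $X\cap W^+(Z_1)=\langle v_2-v_3\rangle$, so Lemma \ref{lem:frames}(4)
  would give $v_2-v_3\in W(Y)$ for some $Y\in\mcD$ with $Z_1\subsetneq Y$.
  By (\ref{eq:WZ}), this forces $Y\subseteq Z_2\cap Z_3$, contrary to the
  choice of $Z_1$.
\end{proof}

\begin{cor}
  If $M$ is a transversal matroid that has rank at most three, is paving,
  or is nested, then $T(M)$ is a lattice. If $M$ is uniform, then $T(M)$ is
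  the order dual of a geometric lattice.
\end{cor}

\begin{proof}
  In the first three cases, respectively, $\mcD$ has at most three members,
  has no chain with three members, or is a chain. If $M$ is uniform, then
  $\mcD=\{\emptyset\}$, so every subspace that is spanned by vectors of
  hyperplanes is admissible.
\end{proof}

Thus, four is the least rank in which $T(M)$ can fail to be a lattice.

\section{Sharp bounds for all ranks}\label{sec:bounds}

In this section $r\geq 2$, and $\mcA$ is again an arbitrary presentation.
For $1\leq m\leq r(r-1)$, write $m=k(r-1)+t$ with $1\leq t\leq r-1$, and
set
$$f(r,m)=2^{r-k-1}+\lfloor 2^{r-k-1-t}\rfloor+\min\{k,1\}.$$

\begin{thm}\label{thm:main}
  Let $M$ be a transversal matroid of rank $r$, and let $\mcA$ have rank
  $m\geq 1$ in the order on the presentations of $M$. Then
  $$2^{\max\{r-m,0\}}+1\leq|T_\mcA|\leq f(r,m).$$
  For all $r\geq 2$ and $1\leq m\leq r(r-1)$, each bound is attained by a
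  presentation of a uniform matroid.
\end{thm}

For $m<r$, the upper bound is that of \cite[Theorem 4.1]{bonin}. For
$m\geq r\geq 4$, it is at most $\frac38\cdot 2^r+1$, so the bound $2^{r-1}$
given there is never attained. For instance, the values of $f(4,m)$ are
$$12,\ 10,\ 9,\ 7,\ 6,\ 5,\ 4,\ 3,\ 3,\ 2,\ 2,\ 2.$$
The proof in \cite{bonin} lists the sublattices of $2^{[r]}$ that have more
than $2^{r-1}$ elements. We instead compare the rank of $\mcA$ with the
number of relations in a preorder.

\subsection{The ranks that are compatible with a lattice}

Let $L$ be a sublattice of $2^{[r]}$ that contains $\emptyset$ and $[r]$.
Let $K_i(L)$ be the greatest set in $L$ that omits $i$. These sets
determine $L$, since each $I\in L$ is the intersection of the sets $K_i(L)$
with $i\notin I$. Write $i\leq_Lj$ if $j\notin K_i(L)$, that is, if each
set in $L$ that contains $j$ contains $i$. This is a preorder on $[r]$. By
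Birkhoff's representation theorem, $L$ is its lattice of order ideals, and
every preorder arises in this way. Set
$$u_i(L)=r-1-|K_i(L)|=|\{j\ne i:i\leq_Lj\}|.$$

\begin{lemma}\label{lem:K}
  The set $K_i(L_\mcA)$ consists of the indices that are used by every
  matching of every basis of $M\del A_i$.
\end{lemma}

\begin{proof}
  Let $K$ be this set of indices, so $i\notin K$. For
  $I\subseteq[r]-\{i\}$, the element $x$ is a coloop of $M[\mcA^I]\del A_i$
  if and only if some matching of a basis of $M\del A_i$ misses an index in
  $I$. Thus, $i\notin\sigma_\mcA(I)$ if and only if $I\subseteq K$. So each
  closed set that omits $i$ lies in $K$. One such set is $\sigma_\mcA(K)$,
  so $K$ is closed.
\end{proof}

Bonin \cite[Theorem 3.19]{bonin} showed that each $L$ is $L_\mcA$ for some
presentation $\mcA$ of a uniform matroid. The next theorem determines the
numbers $d_i(\mcA)$ that can accompany $L$. The construction in its proof
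is his, with the sets $Y_i$ added.

\begin{thm}\label{thm:realize}
  Let $L$ be a sublattice of $2^{[r]}$ that contains $\emptyset$ and $[r]$,
  and let $d_1,\ldots,d_r$ be integers. There is a presentation $\mcA$ of a
  transversal matroid of rank $r$ with $L_\mcA=L$ and $d_i(\mcA)=d_i$ for
  all $i$ if and only if
  \begin{equation}\label{eq:range}
    \min\{1,u_i(L)\}\leq d_i\leq u_i(L)\qquad\text{for all } i\in[r].
  \end{equation}
  In that case, the matroid can be taken to be uniform.
\end{thm}

\begin{proof}
  Write $K_i$ and $u_i$ for $K_i(L)$ and $u_i(L)$. If $\mcA$ exists, then
  Lemma \ref{lem:K} gives $|K_i|\leq r(M\del A_i)$, so $d_i\leq u_i$. Also
  $d_i\geq 0$. If $d_i=0$, then each matching of a basis of $M\del A_i$
  uses all of $[r]-\{i\}$, so $u_i=0$. Thus, (\ref{eq:range}) holds.

  Conversely, assume (\ref{eq:range}). Let $E$ be the disjoint union of
  $[r]$ and sets $Y_1,\ldots,Y_r$ with $|Y_i|=u_i-d_i$. Set
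  $A_i=E-(K_i\cup Y_i)$. For a non-empty set $J\subseteq[r]$, at most
  $r-|J|$ elements of $E$ lie in no $A_j$ with $j\in J$. Indeed, if
  $J=\{i\}$, then there are $r-1-d_i$ of them, and if $|J|\geq 2$, then
  they form the subset $\bigcap_{j\in J}K_j$ of $[r]-J$. By Hall's theorem,
  each $r$-subset of $E$ is a transversal of $\mcA$. So $M[\mcA]$ is
  uniform of rank $r$, the set $K_i\cup Y_i$ is independent, and
  $d_i(\mcA)=d_i$.

  It remains to show that the indices used by every matching of
  $K_i\cup Y_i$ are those in $K_i$. If $h\notin K_i$, then
  $K_i\subseteq K_h$, so $A_h$ is disjoint from $K_i$. Hence every such
  matching maps $K_i$ onto $K_i$. On the other hand, $j\in A_j$ for all
  $j\in[r]$, and each element of $Y_i$ is in every $A_h$ with $h\ne i$. So
  we can match each element of $K_i$ to itself, and match $Y_i$ to any
  $u_i-d_i$ of the $u_i$ indices outside $K_i\cup\{i\}$. If $u_i>0$, then
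  $d_i\geq 1$, so any one of these indices can be avoided. Lemma
  \ref{lem:K} now gives $K_i(L_\mcA)=K_i$ for all $i$, so $L_\mcA=L$.
\end{proof}

\subsection{The size of $T_\mcA$}

We now bound the number of ideals of a preorder in terms of its number of
relations. Stanley \cite{stanley} solved the related problem in which the
size of each principal ideal is prescribed.

\begin{lemma}\label{lem:extremal}
  Let $L$ be a sublattice of $2^{[r]}$ that contains $\emptyset$ and $[r]$.
  If $\sum_iu_i(L)\geq m\geq 1$, then $|L|\leq f(r,m)$.
\end{lemma}

\begin{proof}
  Write $m=k(r-1)+t$ as above, and set $n=r-k$. Let the equivalence classes
  of $\leq_L$ have sizes $s_1,\ldots,s_p$. Let $\Gamma$ be the graph on
  these classes in which incomparable classes are adjacent. Say $\Gamma$
  has $\varepsilon$ edges and minimum degree $\delta$. Ideals correspond to
  antichains of classes, so $|L|$ is the number of cliques of $\Gamma$.

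  If $p<n$, then $|L|\leq 2^{n-1}$. If $p=n$ and $\delta=0$, then
  $|L|\leq 2^{n-1}+1$. This is at most $f(r,m)$, since either $k\geq 1$ or
  $t\leq n-1$. So we may assume that either $p>n$, or $p=n$ and
  $\delta\geq 1$.

  The number of ordered pairs $(i,j)$ with $i\not\leq_Lj$ is at most
  $r(r-1)-m=n(r-1)-t$. It equals
  $$\sum_{a<b}s_as_b+\sum_{ab\in E(\Gamma)}s_as_b.$$
  Since $s_as_b\geq 1+(s_a-1)+(s_b-1)$, the first sum is at least
  $g(p)=\binom p2+(p-1)(r-p)$, and the second is at least
  $\varepsilon+\delta(r-p)$. Direct calculation gives
  $$g(q+1)-g(q)=r-q\qquad\text{and}\qquad g(n+1)=n(r-1)-\binom n2.$$
  Therefore
  \begin{equation}\label{eq:edges}
    \varepsilon\leq\binom n2-t+g(n+1)-g(p)-\delta(r-p).
  \end{equation}

  If $p=n$ and $\delta\geq 1$, then (\ref{eq:edges}) gives
  $\varepsilon\leq\binom n2-t$. If $p>n$, then $k\geq 1$ and
  $g(p)-g(n+1)\geq p-n-1$, so $\varepsilon\leq\binom n2-t-(p-n-1)$. As
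  $\varphi$ is integer-valued and strictly increasing, in both cases Lemma
  \ref{lem:wood} gives
  $$|L|\leq n+1+\varphi\Bigl(\binom n2-t\Bigr)+\min\{k,1\}.$$
  If $t\leq n-1$, then $\binom n2-t=\binom{n-1}2+(n-1-t)$, so
  $$n+1+\varphi\Bigl(\binom n2-t\Bigr)=2^{n-1}+2^{n-1-t}.$$
  If $t\geq n$, then the left side is less than its value at $t=n-1$, so it
  is at most $2^{n-1}$. In either case, $|L|\leq f(r,m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  We have $|T_\mcA|=|L_\mcA|$, and Theorem \ref{thm:realize} gives
  $\sum_iu_i(L_\mcA)\geq m$. So the upper bound follows from Lemma
  \ref{lem:extremal}. The lower bound is clear if $m\geq r$. If $m<r$, then
  at least $r-m$ indices $i$ have $d_i(\mcA)=0$, and so have
  $[r]-\{i\}\in L_\mcA$. Intersections of $r-m$ such sets give $2^{r-m}$
  non-empty members of $L_\mcA$, and $\emptyset$ is one more.

  To show that the bounds are attained, we give preorders and numbers $d_i$
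  with sum $m$ that satisfy (\ref{eq:range}), and apply Theorem
  \ref{thm:realize}. For $0\leq h\leq r$, let $R_h$ be the preorder in
  which the elements of $[h]$ are equivalent and are below all others, and
  there are no other relations between distinct elements. For it, $u_i=r-1$
  if $i\leq h$, and $u_i=0$ otherwise. If $h\geq 1$, then it has
  $2^{r-h}+1$ ideals.

  For the lower bound, take $R_h$ with $h=\min\{m,r\}$. Since
  $h\leq m\leq h(r-1)$, we can choose $d_1,\ldots,d_h$ in $[r-1]$ with sum
  $m$, and let the other $d_i$ be $0$.

  For the upper bound, let $d_i=r-1$ for $i\leq k$, let $d_{k+1}=t$, and
  let the other $d_i$ be $0$. If $t\geq r-k$, then $k\geq 1$, and $R_{k+1}$
  has $2^{r-k-1}+1=f(r,m)$ ideals. If $t<r-k$, then modify $R_k$ by putting
  $k+1$ below each of $k+2,\ldots,k+t+1$. This preorder has $u_i=d_i$ for
  all $i$. Its restriction to $[r]-[k]$ has $2^{r-k-1}+2^{r-k-1-t}$ ideals,
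  so it has $f(r,m)$ ideals.
\end{proof}

\subsection{The size of $T_\mcA\cap T_\mcB$}

Say that two presentations \emph{differ in $q$ sets} if, as multisets, they
have exactly $r-q$ sets in common. The bound in \cite[Theorem 4.5]{bonin}
is the one below for $q=1$.

\begin{thm}\label{thm:intersect}
  If presentations $\mcA$ and $\mcB$ of $M$ differ in $q\geq 1$ sets, then
  $$|T_\mcA\cap T_\mcB|\leq
  \begin{cases}
    2^{r-1}+2^{r-1-q},&\text{if } q<r,\\
    2^{r-2}+1,&\text{if } q=r.
  \end{cases}$$
  These bounds are sharp for all $r$ and $q$.
\end{thm}

\begin{proof}
  By Theorem \ref{thm:embed}, the set
  $L=\{I\in L_\mcA:M[\mcA^I]\in T_\mcB\}$ is a sublattice of $2^{[r]}$. It
  contains $\emptyset$ and $[r]$, which give the extension by a loop and
  the free extension. Assume that $u_i(L)=0$, that is, $[r]-\{i\}\in L$.
  Then $d_i(\mcA)=0$ by Theorem \ref{thm:realize}, so $H=E-A_i$ is a
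  hyperplane, and $M[\mcA^{[r]-\{i\}}]=M+_Hx$ by Lemma \ref{lem:basic}(3).
  This extension is $M[\mcB^J]$ for some $J\in L_\mcB$, and $|J|=r-1$ by
  Theorem \ref{thm:embed}. Say $J=[r]-\{j\}$. The same argument for $\mcB$
  gives $H=E-B_j$, so $A_i=B_j$. Distinct indices $i$ give distinct
  extensions, and so distinct indices $j$. Hence at least $q$ of the
  numbers $u_i(L)$ are positive.

  For $q<r$, the bound now follows from Lemma \ref{lem:extremal}. If $q=r$,
  then each maximal class of $\leq_L$ has at least two elements. If there
  is one maximal class, then $[r]$ is the only ideal that meets it, so
  $|L|\leq 2^{r-2}+1$. Otherwise there are at most $r-2$ classes, so
  $|L|\leq 2^{r-2}$.

  For sharpness when $q<r$, take the preorder generated by putting each
  element of $[q]$ below $r$. When $q=r$, take the one generated by making
  $r-1$ and $r$ equivalent and putting all other elements below them. In
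  each case, the number of ideals equals the bound, and exactly $q$ of the
  $u_i$ are positive. Theorem \ref{thm:realize} gives a presentation $\mcA$
  with this lattice of ideals, and exactly $q$ of its sets are not
  cocircuits. Any minimal presentation $\mcB\preceq\mcA$ differs from
  $\mcA$ in $q$ sets, and $T_\mcA\cap T_\mcB=T_\mcA$ by Theorem
  \ref{thm:bonin}.
\end{proof}

\end{document}
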